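\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{fact}[equation]{Fact}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\LT}{\mathbf E}
\newcommand{\cp}{\mathbb{CP}^\infty}
\newcommand{\hp}{\mathbb{HP}^\infty}
\newcommand{\vhat}{\hat v}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The $ER(n)$-cohomology of Thom spectra]{The $ER(n)$-cohomology of Thom spectra over $BU(q)$ and $BSp(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the real Johnson-Wilson cohomology, at every height, of the Thom spectrum of every integer multiple of the tautological bundle over $BU(q)$ or $BSp(q)$. The pages and differentials of the Bockstein spectral sequence are given by closed formulas in the $2$-series. For products of the spaces $BU(q)$ we present the cohomology ring by generators and relations. For the corresponding Lubin-Tate theory we split the cohomology of all these Thom spectra into modules with one or two cells.
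\end{abstract}

\maketitle

\section{Introduction}

Fix a height $n\ge 1$ and work at the prime $2$. Complex conjugation, $c$, acts on the Johnson-Wilson spectrum $E(n)$, where
\[
E(n)^*=\Z_{(2)}[v_1,\ldots,v_{n-1},v_n^{\pm1}],
\]
and the homotopy fixed points form the theory $ER(n)$ of Hu and Kriz \cite{HK}. Kitchloo and Wilson \cite{KWfib} identified $E(n)$ with the cofibre of a class $x\in ER(n)^*$ satisfying $2x=0=x^{2^{n+1}-1}$. The resulting Bockstein spectral sequence (BSS) has $E_1=E(n)^*(X)$ and $E_{2^{n+1}}=0$. The image of $d_r$ records the $x^r$-torsion generators of $ER(n)^*(X)$.

Kitchloo and Wilson used this to compute $ER(n)^*(BO(q))$ \cite{KWBO}, and Lorman to compute the ring $ER(n)^*(\cp)$ \cite{Lor}. For $ER(1)=KO_{(2)}$ and $BU(q)$, see Hara \cite{Hara}. Truncated complex projective spaces are treated at height $2$ in \cite{KLWCP}, and stunted real projective spectra by Balderrama \cite{Bal}. Our starting point is the paper \cite{KLW} of Kitchloo, Lorman and Wilson. It gives associated graded versions of the pages of the BSS for $n=2$ and $X=\wedge^q\cp$ or $MU(q)$.

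We treat all heights, give the pages themselves, and allow any multiple of the tautological bundle, unitary or symplectic. The last point changes the nature of the problem. In \cite{KWBO,Lor,KLW} every differential after $d_1$ is forced by the coefficient ring. For our spectra each $d_{2^{i+1}-1}$ can have a second term, a characteristic class, which has to be found.

Write $v=v_n$. We set the periodicity element $v^{2^{n+1}}$ equal to $1$, so degrees are taken modulo $2^{n+2}(2^n-1)$. Put $\vhat_i=v_iv^{-(2^i-1)(2^n-1)}$, so that $\vhat_0=2$ and $\vhat_n=1$, and
\[
R=\Z_{(2)}[\vhat_1,\ldots,\vhat_{n-1}],\qquad R_i=R/(2,\vhat_1,\ldots,\vhat_{i-1}).
\]
The ring $R$ is the part of $E(n)^*$, and of $ER(n)^*$, in degrees $2^{n+2}*$. For $M$ in these degrees, $M[v^{2^i}]$ means the direct sum of the $v^{2^ij}M$ with $0\le j<2^{n+1-i}$.

Let $u\in E(n)^*(\cp)$ be $v^{2^n-1}$ times the usual orientation. Its formal group law is defined over $R$, and we write $\bar u=[-1](u)$. There are two cases throughout:
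\[
G(q)=U(q),\ \ell=1\qquad\text{or}\qquad G(q)=Sp(q),\ \ell=2.
\]
We assume $n\ge\ell$. Let $V$ be the tautological bundle, and put
\[
X_{q,k}=BG(q)^{kV},\qquad q\ge1,\quad k\in\Z.
\]
In the unitary case $k=0$ gives $BU(q)_+$, $k=1$ gives $MU(q)$, and $k=-1$ gives the Madsen-Tillmann spectrum.

Put $p=(u\bar u)^\ell$. On the maximal torus we have classes $u_a$ and $p_a$ for $1\le a\le q$. Our Pontryagin classes $P_1,\ldots,P_q$ are the elementary symmetric functions of the $p_a$. Define a power series $\zeta$ over $R_\ell$ by
\[
\zeta(u^{2\ell})=[2](u),
\]
and abbreviate $\zeta(p)$ to $\zeta$. For a power series $g(p)$ put
\[
\tau_s(g)=\sum_{a=1}^q p_a^s\,g(p_a),\qquad J(g)=\bigl(\tau_0(g),\ldots,\tau_{q-1}(g)\bigr).
\]

\begin{thm}\label{main}
Let $\ell\le i\le n$ and $e=2^{i-\ell}$. Write $k=2em\pm\kappa$ with $m\in\Z$ and $0\le\kappa\le e$. The BSS for $X_{q,k}$ has
\[
E_{2^i}=\cdots=E_{2^{i+1}-1}=M_i[v^{2^i}],\qquad
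M_i=\frac{R_i[[P_1,\ldots,P_q]]}{J(\zeta/p^\kappa)}\,\bigl\{P_q^{(k+\kappa)/2}\bigr\}.
\]
The module $M_i$ is flat over $R_i$, and for $z\in M_i$
\[
d_{2^{i+1}-1}(v^{2^ij}z)=v^{2^i(j+1)}\bigl(j\vhat_i+m\,\tau_0(\zeta/p^e)\bigr)z.
\]
The same holds for a finite smash product of spectra $X_{q,k}$ with the same $\ell$. There one takes the variables and relations of all the factors, the product of their generators, and the sum of their terms $m\,\tau_0(\zeta/p^e)$.
\end{thm}

In the symplectic case the remaining page $E_2=E_3$ and its differential are given in Proposition \ref{sp}. The spectra of \cite{KLW} are the case $n=2$, $\ell=1$, $k=1$. Part (1) below extends \cite[Theorem 1.4]{KLW}.

\begin{cor}\label{cor}
Let $X$ be one of the smash products in Theorem \ref{main}, and let $\rho:ER(n)^*(X)\to E(n)^*(X)$ be the natural map.
\begin{enumerate}
\item The map $\rho$ is injective in degrees $2^{n+1}*$.
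\item As a graded group,
\[
ER(n)^*(X)\cong\im\rho\ \oplus\ \bigoplus_{i=1}^n\ \bigoplus_{s=1}^{2^{i+1}-2}x^s\im d_{2^{i+1}-1}.
\]
\item Let $X=X_{q,k}$, and take $e,m,\kappa$ for $i=n$. A topological $\F_2$-basis for the $x^{2^{n+1}-1}$-torsion generators is given by $v^{2^nmq}P_q^{(k+\kappa)/2}$ times the monomial symmetric functions on those $p_1^{j_1}\cdots p_q^{j_q}$, $j_1\ge\cdots\ge j_q\ge0$, in which each exponent $\ge e-\kappa$ occurs an even number of times.
\end{enumerate}
\end{cor}

For the classifying spaces of \cite{KLW} we solve all extension problems. Let $N:E(n)^*(X)\to ER(n)^*(X)$ be the transfer, called the norm in \cite{Lor}. Define a series $\xi$ over $R$ by $u+\bar u=\xi(u\bar u)$.

\begin{thm}\label{ring}
Let $X=(BU(q_1)\times\cdots\times BU(q_t))_+$. The Pontryagin classes $P$ of the factors lift uniquely to $ER(n)^*(X)$. The map of $ER(n)^*[[P]]$-modules
\[
ER(n)^*[[P]]\oplus E(n)^*(X)\longrightarrow ER(n)^*(X),\qquad (f,y)\mapsto f+N(y),
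\]
is onto. Its kernel is generated by the following relations:
\begin{enumerate}
\item $N(y)=N(cy)$;
\item $N(v^j)$ equals the element of that name in $ER(n)^*$;
\item $N\bigl(\sum_a u_ap_a^s\bigr)=\tau_s(\xi)$, for each factor $BU(q)$ and $0\le s<q$.
\end{enumerate}
The remaining products are $N(y)N(y')=N(y(y'+cy'))$.
\end{thm}

For general $k$ we do not give a presentation over $ER(n)^*$, but for the completed theory we determine the whole module spectrum. Let $\LT$ be the Lubin-Tate spectrum of the height $n$ Honda formal group over $\F_{2^n}$, and let $EO=\LT^{hC_2}$. Here $x$ lies in $\pi_1EO$, and $EO/x=\LT$.

\begin{thm}\label{split}
For $X$ as in Corollary \ref{cor}, the $EO$-module $F(X,EO)$ is a product of copies of
\[
EO/x,\quad EO/x^3,\quad\ldots,\quad EO/x^{2^n-1},\quad\text{and}\quad\Sigma^{2^{n+1}\epsilon}EO.
\]
Here $\epsilon$ is the sum over the factors of $mq$, with $m$ taken for $i=n$. For $X_{q,k}$, the copies of the last module are indexed by the sequences in Corollary \ref{cor}(3).
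\end{thm}

Sections \ref{prelim} and \ref{sketch} set up the spectral sequence, and section \ref{lemmas} contains the algebra. Theorem \ref{main} is proved by induction on $i$. The induction starts in sections \ref{secd1} and \ref{secsp}, and its step occupies sections \ref{secdiff} and \ref{secpage}. The other results are deduced in sections \ref{secring} and \ref{secsplit}.

\section{Preliminaries}\label{prelim}

Put $\lambda=2(2^n-1)^2-1$, which is $1$ modulo $2^{n+2}$. The BSS comes from the cofibration
\[
\Sigma^\lambda ER(n)\xrightarrow{\ x\ }ER(n)\xrightarrow{\ \rho\ }E(n),
\]
whose boundary map we call $\partial$. By \cite[Theorems 1.1 and 1.2]{KLWmult}, the product of $E(n)$ has an equivariant lift, and $ER(n)^*$ of a space is a commutative ring. In particular there are external products for all spectra.

\begin{fact}[{\cite[Theorems 2.1 and 3.1]{KWBO}}]\label{bss}
The BSS is natural in the spectrum $X$ and has these properties.
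\begin{enumerate}
\item $d_1=\rho\partial=v^{1-2^n}(1-c)$, where $c$ fixes $R$ and $c(v)=-v$.
\item The degree of $d_r$ is $r\lambda+1$, which is $r+1$ modulo $2^{n+2}$.
\item For $r\ge2$, $E_r$ is an $\F_2$-vector space and $d_r$ obeys the Leibniz rule.
\item For a point and $1\le i\le n$, we have $E_{2^i}=E_{2^{i+1}-1}=R_i[v^{2^i}]$ and $d_{2^{i+1}-1}(v^{-2^i})=\vhat_i$.
\end{enumerate}
\end{fact}

Write $B=ER(n)^*(X)$. The permanent cycles are $\rho(B)$, and the boundaries of $d_1,\ldots,d_s$ are $\rho(\ker x^s)$. Hence
\begin{equation}\label{graded}
x^sB/x^{s+1}B\cong\rho(B)/\rho(\ker x^s).
\end{equation}

From now on $X$ is a smash product of spectra $X_{q,k}$. Let $A(X)$ be the part of $E(n)^*(X)$ in degrees $2^{n+2}*$, so that $E_1=A(X)[v]$. Put $b=u\bar u$. Identifying Thom classes with Euler classes, $A(X_{q,k})$ is the module of symmetric elements in
\[
(u_1\cdots u_q)^kR[[u_1,\ldots,u_q]]\quad\text{or}\quad(b_1\cdots b_q)^kR[[b_1,\ldots,b_q]],
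\]
for $\ell=1$ or $2$ respectively. The maps $X_{q,k}\to X_{q,k+1}$ and $\wedge^qX_{1,k}\to X_{q,k}$ induce the inclusions. The Thom diagonals $X_{q,k+k'}\to X_{q,k}\wedge X_{q,k'}$ induce multiplication of Laurent series. Conjugation is given by $c(u_a)=\bar u_a$ \cite[Lemma 4.1]{Lor}.

Let $S$ be the power series ring over $R$ on the Pontryagin classes of all the factors of $X$. It is Noetherian. Since $R[[u_1,\ldots,u_q]]$ is finite over $R[[P_1,\ldots,P_q]]$, the $S$-module $A(X)$ is finitely generated.

We use Araki's generators, so $[2](u)$ is the formal sum of the $\vhat_ju^{2^j}$. Over $R_i$ it is a series in $u^{2^i}$. Thus, for $i\ge\ell$ and $e=2^{i-\ell}$,
\begin{equation}\label{phi}
\zeta=p^e\phi\quad\text{in }R_i[[p]],\qquad\text{where}\quad\phi\equiv\vhat_i \pmod{p^e}.
\end{equation}
Since $\vhat_n=1$, the series $\zeta$ is non-zero modulo every maximal ideal of $R_i$.

The first sentence of the next lemma is due to Lorman \cite[sections 5 and 6]{Lor}.

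\begin{lemma}\label{xi}
The ring $R[[u]]$ is free over $R[[b]]$ on $1$ and $u$, and $u+\bar u=\xi(b)$ for a series $\xi$ without constant term. Over $R_1$, the series $\xi$ is a unit multiple of the series $\zeta$ of the unitary case.
\end{lemma}

\begin{proof}
Freeness follows from $b=-u^2+\cdots$. If $u+\bar u=\xi(b)+g(b)u$, then applying $1-c$ gives $g=0$. In $R_1[[u]]/(\xi(b))$ we have $\bar u=u$, so $b=u^2$ and $\zeta(b)=[2](u)=0$. By freeness, $\xi$ divides $\zeta$ in $R_1[[b]]$. Both begin with $\vhat_1b$, and $R_1$ is a domain, so the quotient is a unit.
\end{proof}

\begin{lemma}\label{cycles}
Every element of $P_q^{\max(k,0)}S\subset A(X_{q,k})$ is a permanent cycle. In particular, the BSS for $X$ is a spectral sequence of $S$-modules.
\end{lemma}

\begin{proof}
The Chern classes of the complexification of a real bundle lift to $ER(n)$ \cite[Theorem 1.1]{KWBO}. The lifts are nilpotent on finite skeleta. By the Milnor sequence, all power series over $R$ in these Chern classes lift as well. The Chern polynomial of $V\otimes_{\mathbb R}\C$ is
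\[
\prod_a(1+\xi(b_a)T+b_aT^2)^\ell.
\]
For $\ell=1$, its coefficient $c_{2j}$ is $P_j$ plus symmetric terms of higher degree in the $p_a$. So $S=R[[c_2,c_4,\ldots,c_{2q}]]$. For $\ell=2$ the same is true of the $c_{4j}$ modulo $2$. This suffices, because $2A(X_{q,0})=(1+c)A(X_{q,0})$ then consists of boundaries. We have proved the case $k=0$, and $k<0$ follows by pulling back.

The top Chern class is $P_q$. Its lift vanishes on $BG(q-1)$, and so comes from $X_{q,1}=BG(q)/BG(q-1)$. Taking products gives the case $k>0$.
\end{proof}

\section{A sketch of the approach}\label{sketch}

Fix $i\ge1$, and put $r=2^{i+1}-1$ and $\nu=\vhat_i$. Suppose that $E_{2^i}=M_i[v^{2^i}]$ with $M_i$ in degrees $2^{n+2}*$. This page lies in degrees divisible by $2^{i+1}$. By Fact \ref{bss}(2), the next possible differential is $d_r$, and on $M_i$ it has the form $v^{2^i}D$ for an operator $D:M_i\to M_i$. This operator is natural and $S$-linear, and it obeys the Leibniz rule. From Fact \ref{bss}(4) and $d_r^2=0$ we get
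\begin{equation}\label{D}
d_r(v^{2^ij}z)=v^{2^i(j+1)}(j\nu+D)z,\qquad D^2=\nu D.
\end{equation}
The next page is therefore $(H^0\oplus v^{2^i}H^1)[v^{2^{i+1}}]$, where
\[
H^0=\ker D/\im(D+\nu),\qquad H^1=\ker(D+\nu)/\im D.
\]
Both groups are killed by $\nu$. For the sphere $S^{2^{i+1}}$, the module $M_i$ is free over $R_i$ on an odd power of $v^{2^i}$ times the fundamental class. Hence
\begin{equation}\label{sphere}
D=\nu\quad\text{on }M_i(S^{2^{i+1}}).
\end{equation}

At each stage we must identify $D$, prove that $H^1=0$, and find $H^0$. The Leibniz rule reduces the first task to a single Thom class. (Powers of Thom classes and this kind of sparseness were used to construct orientations in \cite{KWBO,KLWmult}.) Restriction to the maximal torus need not be injective on $M_i$. However, $D/\nu$ is idempotent, and we show that the torus detects idempotents. For the other two tasks we complete the coefficients and choose a basis in one variable on which the differential is simple. We then form symmetric functions in that basis. This takes the place of the auxiliary spectral sequence of \cite{KLW}.

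\section{Lemmas on symmetric functions}\label{lemmas}

Every maximal ideal of $S/2$ has the form $(\mm,P)$, where $\mm$ is a maximal ideal of $R$ containing $2$. \emph{Completion at $\mm$} will mean completion at this ideal. It is exact on finitely generated $S$-modules, and it replaces $R$ by $R^\wedge_\mm$ in the descriptions of $S$ and $A(X)$. For finitely generated $S/2$-modules, vanishing and equality of submodules can be checked after completing at each $\mm$.

Let $\Lambda$ be the completion of $R$ or of $R_i$. Bases and spans will be topological, so a module with a basis is a product of copies of $\Lambda$. The \emph{order} of $g\in\Lambda[[p]]$ is the order of vanishing of its reduction modulo $\mm$. A sequence which tends to zero and has one member of each order $0,1,2,\ldots$ is a basis of $\Lambda[[p]]$, by the topological Nakayama lemma. For example, if $g$ has finite order $d$, we may take $1,p,\ldots,p^{d-1}$ together with the $p^jg$.

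If $L$ has a basis, let $\Gamma^qL$ be the symmetric elements of its $q$-th completed tensor power. Thus $\Gamma^q(p^k\Lambda[[p]])=P_q^k\Lambda[[P_1,\ldots,P_q]]$. Write $*$ for the shuffle product, and $\gamma_\alpha(y)=y^{\otimes\alpha}$. Then
\begin{equation}\label{gamma}
y*\gamma_\alpha(y)=(\alpha+1)\gamma_{\alpha+1}(y),\qquad
\gamma_\alpha(y+y')=\sum_\beta\gamma_\beta(y)*\gamma_{\alpha-\beta}(y').
\end{equation}
The orbit sums of basis tensors form a basis of $\Gamma^qL$. They are the shuffle products of elements $\gamma_\alpha(y)$, for distinct basis elements $y$, with $\sum\alpha=q$. We call them \emph{monomials}, and call $\alpha$ the \emph{exponent} of $y$. Bases of symmetric functions with parity conditions like those below appear in the Morava $K$-theory of $BO(q)$; see \cite{KWK}.

\begin{lemma}\label{J}
Let $g\in R_i[[p]]$ be non-zero modulo every maximal ideal of $R_i$.
\begin{enumerate}
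\item $J(g)$ consists of the sums of the $q$ conjugates of $g(p_1)h$, where $h$ is any series in $p_1,\ldots,p_q$ symmetric in $p_2,\ldots,p_q$. It depends only on the ideal $(g)$.
\item Complete at $\mm$, and let $L=\Lambda[[p]]$. Then $J(g)$ becomes $gL*\Gamma^{q-1}L$. If a basis of $L$ contains a basis $\{z_j\}$ of $gL$, this is the span of the monomials in which some $z_j$ has odd exponent.
\item $R_i[[P]]/J(g)$ is flat over $R_i$. So is the corresponding quotient for several sets of variables.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $h$ form a free $R_i[[P]]$-module on $1,p_1,\ldots,p_1^{q-1}$. This proves (1), and (2) follows from (1) and \eqref{gamma}. By (2), each completion of the quotient in (3) is a product of copies of the Noetherian ring $\Lambda$, and so is flat over $R_i$. These completions are faithfully flat over the local rings of the quotient, which proves (3).
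\end{proof}

\begin{lemma}\label{key}
Let $\Lambda$ be a completion of $R_i$, and let $\nu=\vhat_i$. Suppose that $L$ has a basis made of four families $\{y_s\}$, $\{w_s\}$, $\{f_j\}$, $\{z_j\}$, the first two having the same index set. Let $Z\subset K'\subset K$ be the spans of the $z$'s, of the $z$'s and $w$'s, and of the $z$'s, $w$'s and $f$'s. Let $\theta$ be a continuous endomorphism of $L$ with
\[
\theta(y_s)=w_s+\nu y_s,\qquad\theta(K)\subset Z.
\]
On $M=\Gamma^qL/(Z*\Gamma^{q-1}L)$, let $D$ be the sum of the actions of $\theta$ on the $q$ tensor factors. Then $H^1=0$, and the inclusion of $K$ induces
\[
\Gamma^qK/(\nu\Gamma^qK+K'*\Gamma^{q-1}K)\cong H^0.
\]
For a completed tensor product of such modules, $H^1=0$ and $H^0$ is the completed tensor product of the groups $H^0$.
\end{lemma}

\begin{proof}
The operator $D$ is a derivation for $*$, so it is defined on $M$. It satisfies $D^2=\nu D$, because $\theta^2\equiv\nu\theta$ modulo $Z$. A basis of $M$ is given by the monomials in which every $z_j$ has even exponent. In $M$, the derivation kills all divided powers of the $f$'s, $w$'s and $z$'s. For $\alpha\ge1$,
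\[
D\bigl(\gamma_\alpha(y_s)*\gamma_\beta(w_s)\bigr)
=(\beta+1)\gamma_{\alpha-1}(y_s)*\gamma_{\beta+1}(w_s)+\alpha\nu\,\gamma_\alpha(y_s)*\gamma_\beta(w_s).
\]

Call $s$ \emph{bad} for a monomial if the exponents $(\alpha,\beta)$ of $y_s$ and $w_s$ are not of the form $(0,\text{even})$. Let $M'$ be the span of the monomials with no bad index, and $M''$ the span of the others. Then $D=0$ on $M'$.

A monomial of $M''$ has type I or type II according as $\beta$ is even or odd at its first bad index. Replacing $(\alpha,\beta)$ by $(\alpha-1,\beta+1)$ at that index is a bijection $\mu\mapsto\mu'$ from type I to type II. By the formula above, $D\mu$ is $\mu'$ plus a combination of monomials of type I. So the elements $\mu$ and $D\mu$, for $\mu$ of type I, form a basis of $M''$. Thus $M''$ is a product of copies of $\Lambda[D]/(D^2-\nu D)$, and has $H^0=H^1=0$.

Since $\nu$ is not a zero divisor, it follows that $M$ has $H^1=0$ and $H^0=M'/\nu$. The monomials of $M'$ are the monomials of $\Gamma^qK$ in which all $w$'s and $z$'s have even exponent. The other monomials of $\Gamma^qK$ span $K'*\Gamma^{q-1}K$, and each of them maps to zero or to a cycle in $M''$. This gives the isomorphism.

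Finally, tensor $M''$ with another such module, having basis $\{\sigma\}$. The elements $\mu\otimes\sigma$ and $D(\mu\otimes\sigma)$ form a basis of the result. So a tensor product has a decomposition of the same kind, whose first summand is the tensor product of the modules $M'$.
\end{proof}

\section{Computing $d_1$ in the unitary case}\label{secd1}

\begin{prop}\label{d1}
For $\ell=1$, the page $E_2$ is as stated in Theorem \ref{main}.
\end{prop}

\begin{proof}
By Fact \ref{bss}(1), $E_2=(T^0\oplus vT^1)[v^2]$, where
\[
T^0=\ker(1-c)/\im(1+c),\qquad T^1=\ker(1+c)/\im(1-c)
\]
are formed on $A(X)$. These are finitely generated $S/2$-modules.

First let $X=X_{q,k}$. Multiplication by $P_q$ is an isomorphism $A(X_{q,k})\to A(X_{q,k+2})$ commuting with $c$, so we may assume $k\in\{0,1\}$. By Lemma \ref{xi}, we must show that $T^1=0$, and that $P_q^kS/2\to T^0$ is onto with kernel $P_q^kJ(\xi/p^k)$.

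Complete at $\mm$, with $\Lambda=R^\wedge_\mm$, and let $d$ be the order of $\xi/p^k$. The module $L=p^k\Lambda[[p]]$ has the basis
\[
f_j=p^{k+j}\quad(0\le j<d),\qquad z_j=p^j\xi\quad(j\ge0).
\]
We have $u^k\Lambda[[u]]=L\oplus u\Lambda[[p]]$. Put $y_j=p^ju$ and $\bar y_j=p^j\bar u$, so that $z_j=y_j+\bar y_j$. Then the $f_j$, $y_j$ and $\bar y_j$ form a basis of $u^k\Lambda[[u]]$ which is permuted by $c$.

The monomials in this basis are a basis for the completion of $A(X)$, and they too are permuted by $c$. As $\Lambda$ has no $2$-torsion, $T^1=0$. The group $T^0$ has a basis over $\Lambda/2$ consisting of the fixed monomials, namely those in which $y_j$ and $\bar y_j$ have equal exponents for each $j$.

Now take a monomial in the $f_j$ and $z_j$, and expand it by \eqref{gamma}. If some $z_j$ has odd exponent, no fixed monomial occurs. Otherwise exactly one occurs, with coefficient $1$: it is obtained by replacing each $\gamma_{2\alpha}(z_j)$ with $\gamma_\alpha(y_j)*\gamma_\alpha(\bar y_j)$. Every fixed monomial arises once in this way. So $\Gamma^qL/2\to T^0$ is onto, and Lemma \ref{J}(2) identifies its kernel.

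For a smash product, apply the same argument to the tensor product of these bases.
\end{proof}

\section{Computing $d_1$ and $d_3$ in the symplectic case}\label{secsp}

In this section $\ell=2$, $p=b^2$ and $\nu=\vhat_1$.

\begin{prop}\label{sp}
We have $E_2=E_3=M_1[v^2]$ with $M_1=A(X)/2$. The differential $d_3$ is given by \eqref{D} with
\[
D=\sum_a\eta(b_a)\,\partial/\partial b_a,
\]
where $\eta(b)=\nu b+\eta_0(p)$ is a unit multiple of $\xi(b)$ in $R_1[[b]]$. The page $E_4$ is as stated in Theorem \ref{main}.
\end{prop}

\begin{proof}
Conjugation acts trivially on $A(X)$, which gives $E_2$. Define $\eta=D(b)$ in $M_1(X_{1,1})=bR_1[[b]]$. Naturality and the Leibniz rule give $D(b^j)=jb^{j-1}\eta$ in $M_1(X_{1,k})$ for all $j\ge k$. By $S$-linearity, the formula for $D$ holds on smash products of the $X_{1,k}$. It holds in general because $A(X)/2$ restricts injectively to the product of the copies of $\hp$.

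On $\cp$ the class $b$ is a permanent cycle, so Proposition \ref{d1} shows that $\xi$ divides $\eta$. Restricting to $S^4$ and using \eqref{sphere} gives $\eta=\nu b+\cdots$. Hence $\eta/\xi$ is a unit. The equation $D^2b=\nu Db$ says $\eta\eta'=\nu\eta$. So $\eta'=\nu$, and $\eta=\nu b+\eta_0(p)$ with $\eta_0(0)=0$. By Lemma \ref{xi}, $\eta_0$ is a unit multiple of $\zeta$ over $R_2$. The unit is a series in $p$, since both $\eta_0$ and $\zeta$ are.

The operator $D$ commutes with multiplication by $P_q=(b_1\cdots b_q)^2$, so we may assume $k\in\{0,1\}$ in each factor. Then $P_q^kS/2$ consists of cycles, and we examine its map to $H^0$ after completing at $\mm$. If $\nu\notin\mm$, then $H^0$, $H^1$ and the asserted answer all vanish. If $\nu\in\mm$, then $\eta_0/p^k$ has finite order $d$. The module $L=b^k\Lambda[[b]]=b\Lambda[[p]]\oplus p^k\Lambda[[p]]$ has the basis
\[
y_s=bp^s,\quad w_s=p^s\eta_0\quad(s\ge0),\qquad f_j=p^{k+j}\quad(0\le j<d).
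\]
Apply Lemma \ref{key} with $\theta=\eta\,d/db$ and $Z=0$. Here $K=p^k\Lambda[[p]]$ and $K'=\eta_0\Lambda[[p]]$. We obtain $H^1=0$, and $H^0$ is the completion of $(R_2[[P]]/J(\zeta/p^k))\{P_q^k\}$. The last part of the lemma covers smash products.
\end{proof}

\section{Computing $d_{2^{i+1}-1}$}\label{secdiff}

Fix $\ell\le i\le n$, and assume that $E_{2^i}$ is as stated in Theorem \ref{main} for all $X$. This includes the statement that the displayed generator is the class of the element of $A(X)$ with that name. We keep the notation $e$, $\nu$, $\phi$ of \eqref{phi} and section \ref{sketch}.

The module $M_i(X_{q,2e})$ is free on $U=P_q^e$ over the ring
\[
Q_q=M_i(X_{q,0})=R_i[[P_1,\ldots,P_q]]/J(\zeta).
\]
Define $\omega_q\in Q_q$ by $DU=\omega_qU$. By \eqref{D}, $\omega_q^2=\nu\omega_q$.

\begin{lemma}\label{rankone}
In $Q_1=R_i[[p]]/(p^e\phi)$ we have $\omega_1=\phi$.
\end{lemma}

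\begin{proof}
The zero section takes $U$ to the permanent cycle $p^e\in Q_1$. So $p^e\omega_1=0$, and $\omega_1$ is represented by $h\phi$ for some series $h$. The bottom cell of $X_{1,2e}$ has dimension $2^{i+1}$, and $U$ restricts to a generator there. By \eqref{sphere}, $h(0)\nu=\nu$, so $h$ is a unit.

The equation $\omega_1(\omega_1+\nu)=0$ now shows that $p^e$ divides $h\phi+\nu$. Since $\phi\equiv\nu$ modulo $p^e$, we get $h\equiv1$ modulo $p^e$.
\end{proof}

\begin{lemma}\label{omega}
For every $q$ we have $\omega_q=\tau_0(\phi)$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\omega_q+\tau_0(\phi)$. The series $\phi(\phi+\nu)$ is divisible by $\zeta$, so
\[
\tau_0(\phi)^2+\nu\tau_0(\phi)=\tau_0(\phi^2+\nu\phi)\in J(\zeta).
\]
Hence $\varepsilon^2=\nu\varepsilon$, and $\varepsilon^t=\nu^{t-1}\varepsilon$ for all $t\ge1$.

Represent $\varepsilon$ by a symmetric series $f$, and restrict along $\wedge^qX_{1,2e}\to X_{q,2e}$. Lemma \ref{rankone} and the Leibniz rule show that $f$ lies in the ideal
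\[
\mathfrak a=(\zeta(p_1),\ldots,\zeta(p_q))\subset R_i[[p_1,\ldots,p_q]].
\]
Complete at $\mm$, and let $d$ be the order of $\zeta$. The elements $p^s\zeta^j$, with $0\le s<d$ and $j\ge0$, form a basis of $\Lambda[[p]]$. Those with $j\ge1$ form a basis of $(\zeta)$. Give $p^s\zeta^j$ weight $j$, and add weights in tensor products. Since $f^t\in\mathfrak a^t$, its expansion involves only monomials of weight at least $t$.

By Lemma \ref{J}(2), passing to the completion of $Q_q$ simply deletes some of the monomials. So the coefficient in $\varepsilon$ of any remaining monomial of weight less than $t$ is killed by $\nu^{t-1}$. Now $\nu$ is not a zero divisor in $\Lambda$, and $t$ is arbitrary. Thus $\varepsilon$ vanishes in every completion, and $\varepsilon=0$.
\end{proof}

\begin{prop}\label{diff}
The differential $d_{2^{i+1}-1}$ is as stated in Theorem \ref{main}.
\end{prop}

\begin{proof}
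The Leibniz rule gives $D(U^m)=m\omega_qU^m$ in $M_i(X_{q,2em})$. For negative $m$, use $UU^{-1}=1$. Write $k=2em+k'$ with $|k'|=\kappa$. The generator of $M_i(X_{q,k})$ is the product
\[
P_q^{(k+\kappa)/2}=U^m\cdot P_q^{\max(k',0)}.
\]
The second factor is a permanent cycle for $X_{q,k'}$, by Lemma \ref{cycles}. So $D$ is multiplication by $m\tau_0(\phi)$. On a smash product these terms add. Now apply \eqref{D}.
\end{proof}

\section{Computing $E_{2^{i+1}}$}\label{secpage}

\begin{proof}[Proof of Theorem \ref{main}]
Flatness is Lemma \ref{J}(3). Propositions \ref{d1} and \ref{sp} give the page $E_{2^\ell}$. By Proposition \ref{diff}, it remains to pass from $E_{2^i}$ to $E_{2^{i+1}}$ when $i<n$. We first take $X=X_{q,k}$. Note that $\kappa$ is the distance from $k$ to $2e\Z$, and let $\kappa'$ be the distance from $k$ to $4e\Z$.

If $m$ is even, then $\kappa'=\kappa$ and $D=0$. By flatness, $H^1=0$ and $H^0=M_i/\nu$. This is the asserted answer.

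Let $m$ be odd, and put $\delta=e-\kappa$. Then $\kappa'=2e-\kappa=e+\delta$, and the asserted generator of $M_{i+1}$ is $P_q^\delta$ times that of $M_i$. Suppressing the latter, we have
\[
M_i=R_i[[P]]/J(p^\delta\phi),\qquad D=\tau_0(\phi).
\]
By Lemma \ref{J}(1), $P_q^\delta\tau_0(\phi)\in J(p^\delta\phi)$, so $P_q^\delta$ is a cycle. We must show that $H^1=0$ and that
\begin{equation}\label{next}
H^0=\bigl(R_{i+1}[[P]]/J(\phi/p^\delta)\bigr)\{P_q^\delta\}.
\end{equation}

Complete at $\mm$. If $\nu\notin\mm$ all these groups vanish, so assume $\nu\in\mm$. The series $\phi+\nu$ is divisible by $p^\delta$ and has the same finite order as $\phi$, say $\delta+d$. Consider the elements
\begin{align*}
y_s&=p^s&&(0\le s<\delta),& f_j&=p^{\delta+j}&&(0\le j<d),\\
w_s&=p^s(\phi+\nu)&&(0\le s<\delta),& z_j&=p^{\delta+j}\phi&&(j\ge0).
\end{align*}
Listed as $y,f,w,z$, they have orders $0,1,2,\ldots$. So they form a basis of $L=\Lambda[[p]]$. The last three families form a basis of $K=p^\delta L$, and the last is a basis of $Z=p^\delta\phi L$.

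Let $\theta$ be multiplication by $\phi$. Then $\theta(y_s)=w_s+\nu y_s$ and $\theta(K)=Z$, so Lemma \ref{key} applies to the completion of $M_i$. Modulo $\nu$, the $w_s$ and $z_j$ together are all the $p^j\phi$ with $j\ge0$. Hence $K'$ reduces to $(\phi/p^\delta)K$. The lemma gives $H^1=0$ and, with Lemma \ref{J}(2), the equality \eqref{next}.

The case of even $m$ is also an instance of Lemma \ref{key}, with $\theta=0$ and no $y$'s or $w$'s. So the last part of that lemma gives the result for smash products.
\end{proof}

\begin{remark}
Take $n=2$, $\ell=1$ and $k=1$. We may choose $m=0$ and $\kappa=1$ on both pages. For $\wedge^q\cp$, the relations $\zeta(p_a)/p_a=\vhat_1+p_a+\cdots=0$ eliminate $\vhat_1$ and identify all the $p_a$. For $MU(q)$, Newton's identities give $J(p)=(P_1,P_3,\ldots)$ over $\F_2$, so $M_2=\F_2[[P_2,P_4,\ldots]]\{P_q\}$. These agree with \cite[Theorems 1.1--1.3]{KLW}, whose Pontryagin classes have the same leading terms as ours.
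\end{remark}

\section{The groups and the ring structure}\label{secring}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $B=ER(n)^*(X)$. The kernel of $\rho$ is the $\F_2$-vector space $xB$. By \eqref{graded}, it has a finite filtration with quotients $x^s\im d_{2^{i+1}-1}$, for $1\le i\le n$ and $1\le s\le2^{i+1}-2$. Such a quotient lies in degrees congruent to $-s$ modulo $2^{i+1}$. This proves (1). Since $\im\rho$ is torsion free, $xB$ is a pure subgroup of bounded exponent, and so is a direct summand. This proves (2).

For $i=n$ we have $R_n=\F_2$, $(\zeta)=(p^e)$ and $\phi\equiv1$ modulo $p^e$. So $D=mq$, and the image of the last differential is $v^{2^nmq}M_n$. Now (3) is Lemma \ref{J}(2) for the basis $\{p^j\}$.
\end{proof}

\begin{remark}
By (3), $x^{2^n-1}$ annihilates $ER(n)^*(X_{q,k})$ if and only if $q$ is odd and $k$ is an odd multiple of $2^{n-\ell}$. In all other cases $x^{2^n}$ times a generator from (3) is a non-zero element of $\ker\rho$ in a degree divisible by $2^n$. So the modulus in (1) cannot be lowered to $2^n$.
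\end{remark}

The transfer is $N(y)=\partial(v^{2^n-1}y)$. For a space $X$ it is linear over $B=ER(n)^*(X)$, and
\[
\rho N=1+c,\qquad\im N=\ker x,\qquad\ker N=v^{1-2^n}\rho(B).
\]
The proof below follows \cite{KWBO,Lor} in tensoring the BSS of a point with a flat module of permanent cycles.

\begin{proof}[Proof of Theorem \ref{ring}]
By Lemma \ref{cycles} and Corollary \ref{cor}(1), $S$ lifts uniquely to a subring of $B$. Since $ER(n)^*$ is finite over $R$, we have $ER(n)^*[[P]]=ER(n)^*\otimes_RS$, and the map in the theorem is defined. Relation (1) holds because $v^{2^n-1}(1-c)y=(1+c)(v^{2^n-1}y)$ lies in $\rho(B)$. Relation (2) is naturality. Relation (3) holds after applying $\rho$, and so holds by injectivity. The product formula follows from the linearity of $N$.

Let $B'$ be the module with the stated presentation, and let $I\subset B'$ be the image of the summand $E(n)^*(X)$. The map $B'\to B$ carries $I$ onto $\ker x$. We show that $B'/I\to B/\ker x$ is bijective and that $I\to B$ is injective.

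Since $N(1)=2$, Lemma \ref{xi} and Theorem \ref{main} give
\[
B'/I=(ER(n)^*/\ker x)\otimes_{R_1}M_1\cong xER(n)^*\otimes_{R_1}M_1.
\]
The module $M_1$ is flat and consists of permanent cycles. So for $r\ge2$ there is a map of spectral sequences $E_r(pt)\otimes_{R_1}M_1\to E_r(X)$. It is an isomorphism at $E_2$, and hence identifies all later cycles and boundaries. By \eqref{graded}, the map $xER(n)^*\otimes_{R_1}M_1\to xB$ is an isomorphism on the quotients of the finite $x$-adic filtration. It is therefore an isomorphism, and so is $B'/I\to B/\ker x$. In particular $B'\to B$ is onto.

Now suppose $N(y)=0$. By surjectivity,
\[
y=v^{1-2^n}\rho(f)+v^{1-2^n}(1+c)y'
\]
for some $f\in ER(n)^*[[P]]$ and $y'\in E(n)^*(X)$. The second term equals $(1-c)(v^{1-2^n}y')$, so it vanishes in $B'$ by (1). By (2), the first term represents $fN(v^{1-2^n})=f\partial(1)=0$. Thus $I\to B$ is injective.
\end{proof}

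\section{The splitting}\label{secsplit}

The spectrum $EO$ is an $E_\infty$ ring, by the Goerss-Hopkins-Miller theorem \cite{GH}. Hahn and Shi \cite{HS} prove that $\LT$ is Real oriented, that $\pi_0\LT$ consists of permanent cycles, and that a unit $v^{-1}\in\pi_2\LT$ lifts to an equivariant unit in the degree of the regular representation. They also show that the differentials for a point are those induced from Real bordism. So Fact \ref{bss} holds for $EO$, with $\lambda=1$, with $v^{-1}$ in place of $v^{2^n-1}$, and with
\[
R=\pi_0\LT=W(\F_{2^n})[[\vhat_1,\ldots,\vhat_{n-1}]],\qquad\vhat_n=1.
\]
Apart from Fact \ref{bss}, the Real Chern classes and the form of the $2$-series, our proofs used only that $R$ and the $R_i$ are Noetherian domains in which the next $\vhat_i$ is non-zero. Hence Theorem \ref{main} and Corollary \ref{cor} hold for $EO$, with $\F_{2^n}$ in place of $\F_2$. Now $R$ is complete and local, so the bases constructed above exist without further completion.

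\begin{proof}[Proof of Theorem \ref{split}]
Put $M_0=A(X)$ and $D_0=1+c$. For $i\ge1$ put $D_i=D+\vhat_i$ on $M_i$. Then $d_r(v^{-2^i}z)=D_iz$ for $r=2^{i+1}-1$. For each $0\le i<n$ we have a decomposition $M_i=M_i'\oplus M_i''$ with two properties:
\begin{itemize}
\item projection of cycles to $M_i'$ identifies $M_{i+1}$ with $M_i'/\vhat_i$;
\item $M_i''$ has a basis $\{\mu,D_i\mu\}$, where $\mu$ runs through a set of monomials.
\end{itemize}
For $i\ge1$ this comes from the proof of Lemma \ref{key}. For $i=0$ and $\ell=1$, take the fixed and the non-fixed monomials of section \ref{secd1}. For $i=0$ and $\ell=2$, take $M_0''=0$. We will realize these bases by maps of modules.

Choose finitely many $a_j\in A(X)$ which represent generators of the $S$-module $M_i$. Write $\partial(v^{-2^i}a_j)=x^{r-1}y_j$ with $y_j\in EO^0(X)$. A lift of $x^{r-1}y_j$ through $\partial$ amounts to a null-homotopy of $x^ry_j$. So we obtain a map
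\[
f_j:EO/x^r\longrightarrow F(X,EO).
\]
Modulo $x$, the source is a free $\LT$-module on two classes. They map to $v^{-2^i}a_j$ and to $\rho(y_j)$, and the latter represents $D_ia_j$.

The monomials $\mu$ tend to zero $(P)$-adically. So we can write $\mu=\sum_js_{\mu,j}a_j$, where for each $j$ the $s_{\mu,j}\in S$ tend to zero $(P)$-adically. Let $Y$ be the base space of $X$, and regard $S$ as a subring of $EO^0(Y)$. On each finite skeleton of $Y$, almost all the $s_{\mu,j}$ vanish. By the Milnor sequence there is a map $Y_+\to\bigvee_\mu EO$ having these components on every skeleton. Pairing with it gives a module map
\[
\sigma_j:\prod\nolimits_\mu EO\longrightarrow F(Y_+,EO).
\]
Since $EO/x^r$ is a finite module, multiplying $\sigma_j$ by $f_j$ and summing over $j$ gives a map
\[
\prod\nolimits_\mu EO/x^r\longrightarrow F(X,EO).
\]
Modulo $x$, this is continuous on homotopy groups. Up to powers of $v$, it sends the standard basis to representatives of the elements $\mu$ and $D_i\mu$.

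For $i=n$, the generator of $M_n$ times $v^{2^n\epsilon}$ is a permanent cycle. The same construction gives a map from a product of copies of $\Sigma^{2^{n+1}\epsilon}EO$ which realizes the monomial basis of $M_n$.

Take the sum of these $n+1$ maps. We claim that the classes realized at stages $i,\ldots,n$ form a basis of $M_i$. This holds for $i=n$. If it holds for $i+1$, then by Nakayama's lemma the classes from stages after $i$ project to a basis of $M_i'$. Those from stage $i$ are a basis of $M_i''$, so it holds for $i$. The case $i=0$ says that our map is an equivalence modulo $x$. Since $x$ is nilpotent, it is an equivalence.
\end{proof}

\begin{remark}
For example, when $n\ge2$ the module $F(\hp_+,EO)$ is the product of $2^{n-2}$ copies of $EO$ and countably many copies of $EO/x^3$. For $BU(q)_+$ and $MU(q)$ we can take $m=0$ on every page, and only $EO$ and $\LT$ occur.
\end{remark}

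\end{document}
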